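\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\title[Orientation theorems for infinite graphs]{Orientation theorems for infinite graphs: cuts, ends and vertex-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nash-Williams showed in 1960 that a finite graph can be oriented so as to keep half of the edge-connectivity, rounded down, between any two vertices. After partial results by Thomassen, by Assem, Koloschin and Pitz, and by others, this was recently extended to all infinite graphs by Assem, Mahmoud and Miraftab.

We go further in two directions. First, in a graph of any cardinality the orientation can also balance all degrees and all infinite cuts without bridges, and in a locally finite graph it can keep half of the edge-connectivity between ends. Second, every $2880k^2$-connected graph, of any cardinality, has a $k$-vertex-connected orientation.

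We also show that vertex-connectivity $2k$, which is conjectured to suffice for finite graphs, does not suffice for infinite graphs when $k\geq3$. Nash-Williams' simultaneous orientation theorem and Thomassen's criterion for $2$-connected orientations fail for infinite graphs as well.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are loopless, and may have parallel edges and any cardinality. We write $\lambda(x,y)$ for the largest number of edge-disjoint $x$--$y$ paths in a graph, and $\alpha(x,y)$ for the largest number of arc-disjoint directed paths from $x$ to $y$ in a given orientation. The orientation is \emph{well-balanced} if $\alpha(x,y)\geq\lfloor\lambda(x,y)/2\rfloor$ for all distinct $x,y$, where $\lfloor\kappa/2\rfloor=\kappa$ for infinite $\kappa$. It is \emph{smooth} if in- and out-degree differ by at most one at each vertex of finite degree, and \emph{best-balanced} if it has both properties. Our starting point is the following classical result.

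\begin{thm}[Nash-Williams \cite{NW60}]\label{thm_NW}
Every finite graph has a best-balanced orientation. In particular, edge-connectivity $2k$ guarantees a $k$-arc-connected orientation of a finite graph.
\end{thm}

The infinite case resisted for a long time. Egyed \cite{Egyed} had dealt with $k=1$, but the first bound for general $k$ was Thomassen's $8k$ from 2016 \cite{Th16}. Assem \cite{Assem} reached $4k$ for one-ended locally finite graphs. Assem, Koloschin and Pitz \cite{AKP} then obtained $4k$ in general, and the optimal $2k$ for locally finite graphs with countably many ends. Pitz and Stegemann \cite{PS} found well-balanced orientations of rayless graphs, Assem and Richter \cite{AR} lowered the general bound to $2k+1$, and Aurichi, Magalh\~aes and Pinto \cite{AMP} proved $2k$ for graphs with countably many edge-ends.

In November 2026, Assem, Mahmoud and Miraftab \cite{AMM} proved that every graph has a well-balanced orientation. For graphs with countably many edges, their orientation is also smooth and, in the $2$-edge-connected case, crosses every infinite cut infinitely often in both directions. They leave these two properties open for larger graphs.

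For vertex-connectivity, even the finite problem is hard. A digraph is \emph{$k$-connected} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. Thomassen \cite{Th89} conjectured that there is a least integer $f(k)$ such that all finite $f(k)$-connected graphs have a $k$-connected orientation, and with Jackson that $f(k)=2k$. He later proved $f(2)=4$ \cite{Th15}. The existence of $f(k)$ was established by Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV}, while $f(k)=2k$ is open for every $k\geq 3$. The proof in \cite{GJKV} packs two rigid spanning subgraphs. It does not carry over to infinite graphs, where no finite connectivity forces two edge-disjoint connected spanning subgraphs \cite{AT}. We know of no earlier bound for infinite graphs, for any $k\geq2$.

In Section~\ref{sec_main} we prove two orientation theorems. Theorem~\ref{thm_edge} gives every graph a best-balanced orientation in which each infinite cut $B$ without bridges has $|B|$ edges in either direction. For locally finite graphs, this orientation is well-balanced between ends as well as vertices. This contains the main theorems of \cite{AKP} and \cite{AMM}, and settles the two points left open in \cite{AMM}, on whose method it builds. Theorem~\ref{thm_vertex} needs a different method. It says that every $(f(3k-2)+2)$-connected graph, finite or infinite, has a $k$-connected orientation.

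In Section~\ref{sec_examples} we refute the natural next steps. For each $k\geq3$ there is a locally finite $2k$-connected graph without a $k$-connected orientation, so the Jackson--Thomassen conjecture is false for infinite graphs. A second locally finite example shows that neither Nash-Williams' simultaneous version of Theorem~\ref{thm_NW} nor Thomassen's characterisation of the graphs with a $2$-connected orientation extends to infinite graphs.

\section{Finite subgraphs meeting all infinite bonds}

We begin with the tool that controls infinite cuts in Theorem~\ref{thm_edge}. For disjoint vertex sets $X,Y$ of a graph $G=(V,E)$, let $E(X,Y)$ be the set of edges between them, and put $\delta(X)=E(X,V\setminus X)$. A \emph{bond} is a minimal non-empty cut. In a connected graph, a non-empty cut is a bond exactly if both its sides are connected. This gives the following standard fact.

\begin{obs}\label{obs_bonds}
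Let $G$ be connected and $X\subseteq V$. The sets $E(C,C')$, where $C$ is a component of $G[X]$ and $C'$ is a component of $G-C$, are bonds that partition $\delta(X)$. An edge directed from $C$ to $C'$ leaves $X$, and one directed from $C'$ to $C$ enters $X$.
\end{obs}

We shall use part of Laviolette's theorem on bond-faithful decompositions. It was first applied to well-balanced orientations in \cite{PS}.

\begin{thm}[Laviolette \cite{Lav}]\label{thm_Lav}
Every graph $G$ is the union of edge-disjoint subgraphs $G_i$, each with countably many edges, such that every finite bond of every $G_i$ is a bond of $G$.
\end{thm}

In the countable case, the subgraphs in the next theorem are a variant of the \emph{cores} of \cite{AMM}.

\begin{thm}\label{thm_cover}
Every graph $G$ has a set $\mathcal H$ of edge-disjoint finite $2$-edge-connected subgraphs such that each infinite bond $B$ shares an edge with $|B|$ members of $\mathcal H$.
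\end{thm}

\begin{proof}
Suppose first that $G$ has countably many edges $e_1,e_2,\dots$. An infinite bond is still a bond after all bridges have been deleted, so we may assume that $G$ is $2$-edge-connected.

Deleting an edge $e$ from any graph creates only finitely many new bridges. Indeed, there are none if $e$ is a bridge. Otherwise fix a cycle $C$ through $e$. If an edge $b\notin C$ lies on a cycle $C'$, then $C'$ or $C\triangle C'$ contains a cycle through $b$ that avoids $e$. Hence $G-F$ has only finitely many bridges for every finite $F\subseteq E$.

We choose finitely many members of $\mathcal H$ in each step $n=1,2,\dots$. Let $F_n$ consist of $e_1,\dots,e_n$ and the edges of all members chosen earlier. Add to it the bridges of $G-F_n$ to obtain a finite set $F_n'$, and let $T_n$ be the set of endvertices of $F_n'$. The components of $G-F_n'$ are bridgeless. In each component $K$ with at least two vertices in $T_n$, take a finite tree containing these vertices, and add a cycle of $K$ through each of its edges. Put the resulting graph into $\mathcal H$.

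Let $B=E(X,Y)$ be an infinite bond, let $e_i\in B$, and let $n\geq i$. Some edge of $B$ lies in a component $K$ of $G-F_n'$. Follow a path in $G[X]$ from $K$ to an endvertex of $e_i$. Its first vertex in $T_n$ still lies in $K$. Thus $V(K)\cap T_n$ meets $X$, and likewise it meets $Y$. So the member chosen in $K$ has an edge in $B$. As this holds for all $n\geq i$, the countable case follows.

For general $G$, apply this to each $G_i$ from Theorem~\ref{thm_Lav} and take the union. If an infinite bond $B$ of $G$ meets $G_i$, then it contains a bond of $G_i$. This bond is infinite, since otherwise it would be a bond of $G$ properly contained in $B$. So each such $G_i$ contributes $\aleph_0$ edges to $B$, and $\aleph_0$ members of $\mathcal H$ that meet $B$.
\end{proof}

\section{Reserving edges in highly connected graphs}

The proof of Theorem~\ref{thm_vertex} repairs an orientation along closed trails, each of which has to avoid the finite set $U$ of vertices used so far. If $G$ has vertices of infinite degree, then $G-U$ may contain no cycle at all. In this section we set aside a supply of edges that makes up for the missing cycles and costs only two units of connectivity.

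Throughout the section, $n\geq1$ and $G=(V,E)$ is a countable, simple, $(n+2)$-connected graph. By Menger's theorem, $G$ stays connected when at most $n+1$ vertices and edges in total are deleted.

Let $U\subseteq V$ be finite. An edge is \emph{$U$-cyclic} if it lies on a cycle of $G-U$. The \emph{$U$-classes} are the vertex sets of the components of the graph on $V\setminus U$ formed by the $U$-cyclic edges. Each class is a singleton or induces a $2$-edge-connected graph, and the edges between different classes are the bridges of $G-U$. Given $L\subseteq E$, we call an edge \emph{$(U,L)$-free} if it is $U$-cyclic, or if it lies in $L$ and has an endvertex outside $U$.

\begin{thm}\label{thm_reserve}
There is a set $L\subseteq E$ with the following properties.
\begin{itemize}
\item[(i)] $G-L_0$ is $n$-connected for every finite $L_0\subseteq L$.
\item[(ii)] Let $U\subseteq V$ be finite, and let $(X,S,Y)$ be a partition of $V$ with $S\subseteq U$ such that $G[X]$ and $G[Y]$ are connected and both meet $U$. If $E(X,Y)$ is infinite, then it contains a $(U,L)$-free edge.
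\end{itemize}
\end{thm}

We build $L$ by repeated use of the next lemma. Call a path \emph{$U$-avoiding} if it has no inner vertex in $U$.

\begin{lemma}\label{lem_reserve}
Let $L\subseteq E$ be finite with $G-L$ $n$-connected. Let $U\subseteq V$ be finite, $t\in U$ and $s\in V\setminus\{t\}$. Then there is a finite $L'\supseteq L$ such that $G-L'$ is $n$-connected and the following holds.

Let $C=\{s\}$ if $s\in U$, and otherwise let $C$ be any connected union of $U$-classes that contains $s$. If there are infinitely many edge-disjoint $U$-avoiding $C$--$t$ paths, then some $U$-avoiding path from a vertex of $C$ to $t$ consists of $(U,L')$-free edges.
\end{lemma}

\begin{proof}
Let $U'$ consist of $U$ and the endvertices of $L$. Choose a finite set $F\subseteq E\setminus L$ that contains the edges of $n$ internally disjoint paths between any two vertices of $U'$. Call a path \emph{cheap} if all its edges in $F$ are $U$-cyclic. We select finitely many cheap paths $Q$, each with an associated set $P\subseteq V\setminus U$, and obtain $L'$ by adding to $L$ all edges of these paths that are not $U$-cyclic. Thus $F\cap L'=\emptyset$.

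\smallskip
\textbf{Case 1:} $s\in U$. If there is a cheap $U$-avoiding $s$--$t$ path of length at least two, select one such path $Q$ and put $P=V\setminus U$. Otherwise select nothing. Among infinitely many edge-disjoint paths all but finitely many avoid $F$, so the assertion about $C$ holds.

\smallskip
\textbf{Case 2:} $s\notin U$. The classes in the component of $G-U$ containing $s$ form a tree, whose edges are the bridges. Root it at the class of $s$. For a class $K$ of this tree, let $P_K$ be the union of $K$ and all its descendants. If $K$ is not the root, let $e_K$ be the bridge to its parent and $s_K$ the endvertex of $e_K$ in $K$. For the root put $s_K=s$.

Call $K$ \emph{good} if $G[P_K\cup\{t\}]$ contains a cheap $s_K$--$t$ path. If a non-root class $K$ is good and $e_K\notin F$, then its parent is good too. Hence only finitely many good classes have no good proper ancestor. For each of these, select a path $Q$ witnessing that it is good, and put $P=P_K$. These sets $P$ are pairwise disjoint.

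Given $C$ as in the lemma, take a $U$-avoiding $C$--$t$ path with no edge in $F$, starting in the class $K\subseteq C$, say. As $C$ contains all ancestors of $K$, this path lies in $P_K\cup\{t\}$. Extending it inside $K$ to $s_K$ shows that $K$ is good. So one of the selected paths starts in $K$ or in an ancestor of $K$, and this path is as required.

\smallskip
It remains to show, in both cases, that $G-L'$ is $n$-connected. Suppose that $G-L'-S$ is disconnected for some $S\subseteq V$ with $|S|<n$. By the choice of $F$, at most one of its components meets $U'$. Let $Z$ be the vertex set of a component that does not. Since $G-S$ is connected, $Z$ is incident with an edge of $L'$, and this edge is not in $L$. So $Z$ meets the set $P$ associated with some selected path $Q$. Let $Z'$ be a component of $(G-L')[Z\cap P]$. Put $Q^+=Q+e_K$ if $P=P_K$ for a non-root class $K$, and $Q^+=Q$ otherwise. Let $N$ be the set of edges of $Q^+$ that are not $U$-cyclic.

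Every edge of $G-S$ that leaves $Z'$ belongs to $N$. Indeed, if it lies in $L'$, then it lies on a selected path, and only $Q$ meets $P$. If not, then it ends in $Z\setminus P$, so it is an edge of $G-U$ leaving $P$ and equals $e_K$.

At most two edges of $N$ are incident with $Z'$. For among any three, the middle one along $Q^+$ would be a bridge of $G-U$ with vertices of $Z'$ on both sides, whereas $Z'$ is a connected subgraph of $G-U-N$. So $S$ and at most two edges separate $Z'$ from the other components of $G-L'-S$. This contradicts the $(n+2)$-connectivity of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_reserve}]
Starting from the empty set, apply Lemma~\ref{lem_reserve} in turn to the countably many triples $(U,t,s)$. Let $L$ be the union of the resulting increasing sequence. Then (i) holds.

Suppose that (ii) fails for $U$ and $(X,S,Y)$. Call the components of $G[X\setminus U]$ and $G[Y\setminus U]$ \emph{cells}. As $E(X,Y)$ has no $U$-cyclic edge, each cell is a union of $U$-classes, and any two cells are joined by at most one edge. Each cell in $X$ has a neighbour in $X\cap U$, and each cell in $Y$ has one in $Y\cap U$. All but finitely many edges of $E(X,Y)$ are incident with a cell.

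Assume first that some cell $C$, say in $X$, is incident with infinitely many edges of $E(X,Y)$. These end in $Y\cap U$ or in pairwise distinct cells of $Y$. So they extend to edge-disjoint $U$-avoiding paths from $C$ to $Y\cap U$, infinitely many of which end in the same vertex $t$. Pick any $s\in C$.

If there is no such cell, choose infinitely many edges of $E(X,Y)$ outside $G[U]$, no two of them incident with a common cell. They extend through their cells to edge-disjoint $U$-avoiding paths from $X\cap U$ to $Y\cap U$. Infinitely many of these have the same endvertices $s\in X$ and $t\in Y$. Put $C=\{s\}$.

Either way, the step for $(U,t,s)$ provides a $U$-avoiding path of $(U,L)$-free edges from $X$ to $Y$. This path misses $S$, so it has an edge in $E(X,Y)$, a contradiction.
\end{proof}

\section{Orienting the finite cuts}

Next we transfer two finite orientation theorems to the finite cuts of an infinite graph. In both cases each requirement concerns only finitely many edges. By compactness of the space $\{0,1\}^E$ of orientations, it is therefore enough to satisfy finitely many requirements at a time.

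\begin{thm}[{Kir\'aly and Szigeti \cite[Theorem~8]{KS}}]\label{thm_KS}
For every partition of the edge set of a finite graph, there is a best-balanced orientation of the graph that is also best-balanced on each part.
\end{thm}

Recall that an \emph{end} is a class of rays, two rays being equivalent if no finite vertex set separates them. The \emph{points} of $G$ are its vertices and, if $G$ is locally finite, also its ends. For distinct points $p,q$, a \emph{$p$--$q$ route} is a path, ray or double ray joining them, where an end is reached by having a tail in it. We extend $\lambda$ and $\alpha$ to points by counting routes, and routes directed from $p$ to $q$, respectively. For finite $F\subseteq E$, each point lies in a unique component of $G-F$. In particular, it lies on one side of every finite cut, and a finite cut separating $p$ from $q$ has at least $\lambda(p,q)$ edges.

The idea of applying Theorem~\ref{thm_KS} to an auxiliary graph like the one below comes from \cite{AMM}.

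\begin{lemma}\label{lem_edgecompact}
Let $G$ be connected, and let $\mathcal H$ be a set of edge-disjoint finite subgraphs. Then $G$ has a smooth orientation that is best-balanced on each member of $\mathcal H$, and in which every finite cut separating two points $p,q$ has at least $\lfloor\lambda(p,q)/2\rfloor$ edges in each direction.
\end{lemma}

\begin{proof}
Consider finitely many of the requirements, and let $F$ be the finite set of edges they involve. Form a finite graph $G'$ from the edges of $F$ and their endvertices as follows. For each component $C$ of $G-F$ add a vertex $z_C$, and join it by $2|F|$ parallel edges to each endvertex of $F$ in $C$. By Theorem~\ref{thm_KS}, $G'$ has a best-balanced orientation that is best-balanced on the members of $\mathcal H$ under consideration. Use it on $F$.

If $\delta(v)\subseteq F$, then $C=\{v\}$ is a component of $G-F$, and smoothness at $z_C$ makes half of the new edges at $v$ point each way. So the orientation of $F$ is smooth at $v$.

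Now let $B\subseteq F$ be a cut of $G$ separating points $p$ and $q$, which lie in the components $C$ and $C'$ of $G-F$. Then $B$ is also a cut of $G'$ separating $z_C$ from $z_{C'}$. Any such cut of $G'$ either contains $2|F|\geq\lambda(p,q)$ new edges, or contains none and is a cut of $G$ separating $p$ from $q$. Hence $\lambda_{G'}(z_C,z_{C'})\geq\lambda(p,q)$, and $B$ is oriented as required.
\end{proof}

We turn to vertex-connectivity and the function $f$ from the introduction.

\begin{thm}[Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV}]\label{thm_GJKV}
For every $m\geq1$, the number $f(m)$ exists and is at most $320m^2$.
\end{thm}

\begin{lemma}\label{lem_vertexcompact}
Let $G$ be a simple graph and $L\subseteq E$ be such that $G-L_0$ is $f(m)$-connected for every finite $L_0\subseteq L$. Then $G$ has an orientation with the following property. Whenever $(X,S,Y)$ is a partition of $V$ with $X,Y$ non-empty and with $S$ and $E(X,Y)$ finite, at least $m-|S|$ edges outside $L$ are directed from $X$ to $Y$.
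\end{lemma}

\begin{proof}
Take finitely many such partitions $(X_i,S_i,Y_i)$, and put $L_0=L\cap\bigcup_iE(X_i,Y_i)$. Choose a finite set $A$ of more than $f(m)$ vertices that meets all $X_i$ and $Y_i$, and contains all $S_i$ and the endvertices of all $E(X_i,Y_i)$. Let $G'$ be the simple graph on $A$ in which two vertices are adjacent if $G-L_0$ has a path between them with no inner vertex in $A$. Then $G'$ is $f(m)$-connected, and its edges between $X_i$ and $Y_i$ are exactly those of $E(X_i,Y_i)\setminus L$.

Take an $m$-connected orientation of $G'$. It has $m$ internally disjoint directed paths from a vertex of $X_i$ to a vertex of $Y_i$. At least $m-|S_i|$ of them avoid $S_i$, and each of these has an edge directed from $X_i$ to $Y_i$.
\end{proof}

\section{Orientation theorems for infinite graphs}\label{sec_main}

We can now prove our two positive results, starting with edge-connectivity.

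\begin{thm}\label{thm_edge}
Every graph $G$ has an orientation with the following properties.
\begin{itemize}
\item[(i)] It is well-balanced. If $G$ is locally finite, then $\alpha(p,q)\geq\lfloor\lambda(p,q)/2\rfloor$ for all distinct vertices or ends $p,q$.
\item[(ii)] It is smooth, and each vertex of infinite degree $\kappa$ has in- and out-degree $\kappa$.
\item[(iii)] Every infinite cut $B$ that contains no bridge has $|B|$ edges in each direction.
\end{itemize}
Moreover, the orientation can be chosen to be best-balanced on any prescribed finite subgraph $H$.
\end{thm}

An infinite star shows that bridges must be excluded in (iii). Theorem~\ref{thm_sim} will show that the finiteness of $H$ cannot be dropped.

\begin{proof}
We may assume that $G$ is connected. Take $\mathcal H_0$ from Theorem~\ref{thm_cover}. The bridges of $G$ form a forest, whose components we root. At each vertex with infinitely many children, partition the bridges to the children into pairs, and let $\mathcal H_1$ be the resulting set of paths of length two. From $\mathcal H_0\cup\mathcal H_1$ remove the finitely many members that share an edge with $H$, and add $H$. Let $D$ be the orientation given by Lemma~\ref{lem_edgecompact} for this set.

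The remaining members of $\mathcal H_0$ are strongly connected in $D$. So every infinite bond $B$ has $|B|$ edges in each direction. A finite bond other than a bridge has an edge in each direction, because the endvertices $x,y$ of any of its edges satisfy $\lambda(x,y)\geq2$. By Observation~\ref{obs_bonds}, a cut with $\kappa\geq\aleph_0$ non-bridges therefore has at least $\kappa$ edges in each direction. This proves (iii). It also proves (ii), except at a vertex of infinite degree $\kappa$ that is incident with $\kappa$ bridges. But such a vertex is the middle vertex of $\kappa$ remaining paths from $\mathcal H_1$, and these are directed paths in $D$.

Let $x\in X$ and $y\notin X$ be vertices, and consider the bond $E(C,C')\subseteq\delta(X)$ with $x\in C$ and $y\in C'$. Whether it is finite or infinite, at least $\lfloor\lambda(x,y)/2\rfloor$ of its edges leave $X$. By Menger's theorem, $D$ is well-balanced.

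Finally, let $G$ be locally finite, let $p,q$ be distinct points, and put $k=\lfloor\lambda(p,q)/2\rfloor$. Then $k$ is finite, and we may assume $k\geq1$. No bridge separates $p$ from $q$, so some $2$-edge-connected component $G_0$ of $G$ contains a $p$--$q$ route. Every cut of $G_0$ is a cut of $G$ without bridges. Given $j<k$ arc-disjoint directed $p$--$q$ routes $P_1,\dots,P_j$ in $G_0$, we show how to find $j+1$.

Let $D'$ be the orientation of $G_0$ obtained from $D$ by reversing all $P_i$. Every non-empty cut of $G_0$ still has edges in both directions. Indeed, for a finite cut not separating $p$ from $q$ the two numbers are unchanged. For a finite cut separating them, both were at least $k$ and change by $j$. An infinite cut is either crossed in both directions by some $P_i$, or has only finitely many of its edges reversed.

So $D'$ is strongly connected, and has spanning in- and out-arborescences with a common root $r$. By the star-comb lemma \cite[Lemma~8.2.2]{Diestel}, a spanning tree of a locally finite graph contains a ray from $r$ in each end. Hence $D'$ contains directed routes from $p$ to $r$ and from $r$ to $q$, possibly trivial. They share only finitely many vertices, so their union contains a directed $p$--$q$ route $Q$.

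Consider $E^*=E(P_1\cup\dots\cup P_j)\triangle E(Q)$, oriented as in $D$. In- and out-degree in $E^*$ agree at all vertices other than $p,q$. Fix a finite cut separating $p$ from $q$. The net flow of $E^*$ across it is $j+1$. Pairing incoming with outgoing edges at all vertices other than $p,q$ splits $E^*$ into directed trails. An infinite tail of such a trail eventually stays on one side of the cut. As it lies in $P_1\cup\dots\cup P_j\cup Q$, it converges to $p$ or to $q$. So every trail is closed or runs from $\{p,q\}$ to $\{p,q\}$, and at least $j+1$ trails run from $p$ to $q$. Each of them visits every vertex only finitely often, and hence contains a directed $p$--$q$ route.
\end{proof}

Our second result extends Theorem~\ref{thm_GJKV} to infinite graphs. As in \cite{Th16,AKP}, consistently oriented Eulerian subgraphs play a central role. Here they overwrite an orientation that is fixed in advance, and the damage stays small because their degrees are at most four.

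\begin{thm}\label{thm_vertex}
Let $k\geq1$. Every $(f(3k-2)+2)$-connected graph has a $k$-connected orientation. In particular, every $2880k^2$-connected graph has one.
\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{thm_GJKV}. Put $m=3k-2$ and $n=f(m)$, and let $G$ be $(n+2)$-connected. We may assume that $G$ is simple.

\smallskip
\textbf{Case 1:} $G$ is countable. Take $L$ from Theorem~\ref{thm_reserve}, and then an orientation $D_0$ from Lemma~\ref{lem_vertexcompact}. Enumerate the triples $(S_i,x_i,y_i)$, $i\geq1$, where $|S_i|<k$ and $x_i,y_i$ are distinct vertices outside $S_i$. Starting with $U_0$ and $W_0$ empty, we construct finite vertex sets $U_0\subseteq U_1\subseteq\cdots$, subgraphs $W_i\subseteq G[U_i]$ and orientations $D_i$ of $G$ such that for all $i\geq1$:
\begin{itemize}
\item[(a)] $D_i$ agrees with $D_{i-1}$ on $G[U_{i-1}]$, and with $D_0$ outside $L\cup E(W_i)$.
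\item[(b)] In $W_i$, oriented by $D_i$, every vertex has equal in- and out-degree, both at most two.
\item[(c)] $D_i$ has a directed path from $x_i$ to $y_i$ in $G[U_i]-S_i$.
\end{itemize}
The sets $U_i$ then exhaust $V$. By (a) the direction of each edge is eventually constant, and by (c) the limit orientation is $k$-connected.

For step $i$, write $(S,x,y)=(S_i,x_i,y_i)$ and $U=U_{i-1}\cup S\cup\{x,y\}$. Call a walk in $G-S$ \emph{admissible} if each of its edges is $(U,L)$-free or points forwards in $D_{i-1}$.

\begin{clm}
There is an admissible walk from $x$ to $y$.
\end{clm}

\begin{proof}
Let $R$ be the set of vertices reachable from $x$ by admissible walks, and suppose $y\notin R$. Let $Y$ be the vertex set of the component of $G-S-R$ containing $y$, and put $X=V\setminus(S\cup Y)$. Since $G-S$ and $G[R]$ are connected, so is $G[X]$. Every edge of $E(X,Y)$ has an endvertex in $R$. Hence none of these edges is free, and all of them point from $Y$ to $X$ in $D_{i-1}$. By Theorem~\ref{thm_reserve}(ii), $E(X,Y)$ is finite.

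Thus $D_0$ directs at least $m-|S|$ edges outside $L$ from $X$ to $Y$. They have all been reversed, so by (a) they are edges of $W_{i-1}$ that now leave $Y$. By (b), at least as many edges of the finite graph $W_{i-1}$ enter $Y$. These can only come from $S$, so there are at most $2|S|$ of them. We get $m\leq3|S|\leq3k-3$, a contradiction.
\end{proof}

Contract the $U$-classes and shorten the admissible walk to an $x$--$y$ path $P$ of the contracted graph. No edge of $P$ is $U$-cyclic. Direct the free edges of $P$ forwards; they lie in $L$ and outside $G[U]$. Whenever $P$ enters a class at a vertex $a$ and leaves it at a vertex $b\neq a$, choose two edge-disjoint $a$--$b$ paths inside that class. Direct one from $a$ to $b$ and the other from $b$ to $a$, and add both to $W_{i-1}$. This defines $D_i$ and $W_i$.

The classes are disjoint from each other and from $U$, so (a) and (b) hold. We now have a directed $x$--$y$ path avoiding $S$. Let $U_i$ consist of $U$ and the vertices of this path and of $W_i$. Then (c) holds too.

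\smallskip
\textbf{Case 2:} $G$ is uncountable. Start with $n+3$ vertices, and repeatedly add the vertices of $n+2$ internally disjoint paths between any two vertices already present. This gives a countable set $V_0$ for which $G[V_0]$ is $(n+2)$-connected. Orient $G[V_0]$ by Case~1.

For each $v\notin V_0$ fix a fan of $n+2$ paths from $v$ to $V_0$. Let $A_v$ be the smallest set that contains $v$ and, with each of its vertices outside $V_0$, the vertices of the corresponding fan. Then $A_v$ is countable. Well-order $V\setminus V_0$ as $(v_\gamma)$, and put $V_\beta=V_0\cup\bigcup_{\gamma<\beta}A_{v_\gamma}$.

Suppose that the countable set $P=V_{\beta+1}\setminus V_\beta$ is non-empty. Stop each path in the fan of each $v\in P$ at its first vertex in $V_\beta$, and let $N$ be the set of all these vertices. Making $N$ complete turns $G[P\cup N]$ into a countable $(n+2)$-connected graph. Take a $k$-connected orientation of it, and use this on the edges of $G[P\cup N]$ that have an endvertex in $P$. Different $\beta$ concern different edges. Orient all remaining edges arbitrarily.

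If $|S|<k$, then each vertex of $P\setminus S$ has directed paths to and from $N\setminus S\subseteq V_\beta$ in $G-S$. By transfinite induction, every vertex of $G-S$ has directed paths to and from $V_0\setminus S$ in $G-S$. Since $G[V_0]-S$ is strongly connected, so is $G-S$.
\end{proof}

Any progress on $f$ carries over. For instance, Bai, Bang-Jensen and Yan \cite{BBY} recently proved $f(m)\leq(8+o(1))m^2$, which gives $(72+o(1))k^2$ for infinite graphs.

\section{Orientation theorems that fail for infinite graphs}\label{sec_examples}

In view of Theorem~\ref{thm_edge} and the Jackson--Thomassen conjecture, one might expect the bound $2k$ in Theorem~\ref{thm_vertex}. This is not the case.

\begin{thm}\label{thm_2k}
For every $k\geq3$ there is a simple, locally finite, $2k$-connected graph that has no $k$-connected orientation.
\end{thm}

We first build a finite graph with a closed trail that cannot be oriented consistently. Tight cuts of vertices and edges were used to force orientations in a similar way by Durand de Gevigney \cite{DdG}. Then, in the spirit of Aharoni and Thomassen \cite{AT}, we plant a copy of this obstruction on every cycle.

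Let $M$ have \emph{ring vertices} $1,\dots,4k$, read modulo $4k$, and two \emph{hubs} $v,w$. Join $i$ to $i+1$ by a \emph{bundle} of $k$ parallel edges if $i$ is odd, and of $k-1$ parallel edges if $i$ is even. Join $i$ to $v$ if $i\equiv2,3\pmod4$, and to $w$ otherwise. Then $M$ is $2k$-regular. Colour blue the edges of one cycle
$$Z=(v,3,2,1,4k,w,4,5,6,7,v),$$
and, for each even $i$ with $8\leq i\leq4k-2$, the edges of one triangle on $i$, $i+1$ and their common hub. Colour all other edges red. Every ring vertex has blue degree two. The red graph is connected, and its edges at the hubs are $w1$, $v2$, $w5$ and $v6$.

Call an orientation \emph{Eulerian} if in- and out-degree agree at every vertex.

\begin{lemma}\label{lem_M}
The graph $M$ has the following properties.
\begin{itemize}
\item[(i)] $M-S$ is $(2k-|S|)$-edge-connected for every $S\subseteq\{v,w\}$.
\item[(ii)] The red graph has an Eulerian orientation $\vec R$ that does not extend to an Eulerian orientation of $M$ in which $M-\{v,w\}$ is $(k-2)$-arc-connected.
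\end{itemize}
\end{lemma}

\begin{proof}
(i) A cut of $M-S$ that does not split the ring contains all $2k$ edges at a hub. Any other cut contains a positive even number of bundles. Four bundles, or two of size $k$, give at least $2k$ edges. Two bundles of different sizes give $2k-1$ edges. This is enough if $S\neq\emptyset$, and also if $S=\emptyset$, since all cuts of $M$ are even. If there are just two bundles, both of size $k-1$, then each side contains a pair $\{i,i+1\}$ with $i$ odd, and hence a neighbour of each hub. So every hub outside $S$ contributes a further edge.

(ii) Direct $w\to1$, $v\to2$, $5\to w$ and $6\to v$. Put $c=-1$ if $k$ is odd and $c=0$ if $k$ is even. Orient the red edges of the bundles so that the net flow from $i$ to $i+1$ is $c+1$ for $i\in\{1,5\}$, is $c+2$ for $i\in\{2,3,4\}$, and is $c$ otherwise. This is possible because $k\geq3$ and the bundle has $k-1$ red edges for $i\in\{1,5\}$, and $k$ or $k-2$ red edges otherwise. The result is an Eulerian orientation $\vec R$.

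In any Eulerian extension of $\vec R$, the blue graph is oriented in an Eulerian way too. So the blue triangles are directed cycles, and then so is $Z$. Hence the edges $v3$ and $w4$ either both leave their hubs or both enter them. In the first case, all four edges between the hubs and $\{1,2,3,4\}$ enter this set. So only $k-3$ of the $2k-2$ ring edges on its boundary enter it. In the second case, by the same count, only $k-3$ ring edges leave $\{3,4,5,6\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_2k}]
Replace each ring vertex $i$ of $M$ by a clique $Q_i$ on $4k$ vertices, attaching the $2k$ edges at $i$ to distinct vertices of $Q_i$. Call the other $2k$ vertices of $Q_i$ \emph{spare}. The resulting simple graph is $2k$-connected by Lemma~\ref{lem_M}(i), since deleting a clique vertex destroys at most one edge of $M$. A directed Euler tour of $\vec R$ passes each hub once. It therefore becomes a cycle $C$ if we insert one clique edge for each passage through a ring vertex. Fix an edge $pq$ of $C$ inside $Q_1$ and delete it. The remaining graph $J$ is still $2k$-connected, as $p$ and $q$ have at least $2k$ common neighbours. Let $P$ be the path $C-pq$, and call the clique edges of $J$ outside $P$ \emph{inner}.

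We build $G$ from a rooted tree of copies of $J$, starting with a single copy. For every copy, and every inner edge $xy$ of it, say in $Q_i$, do the following. Delete $xy$ and add a new copy of $J$, a \emph{child} of the old one. Join $x$ to the child's vertex $p$, and $y$ to the child's vertex $q$. Finally, add a perfect matching between the spare vertices of the child's $Q_1$ and those of the parent's $Q_i$. The limit graph $G$ is simple and locally finite.

Each deleted edge $xy$ is replaced by a path through the child's copy of $P$, and the edges of this path are never deleted. So the vertices of each copy are the branch vertices of a subdivision of $J$ in $G$. If $|S|<2k$, then those outside $S$ lie in a single component of $G-S$. As every child is joined to its parent by $2k$ disjoint edges, $G$ is $2k$-connected.

Suppose that $G$ has a $k$-connected orientation $D$, and let $O$ be a directed cycle of $D$. Choose a copy of $J$ that meets $O$ while none of its children does. A vertex of this copy outside $P$ has at most one edge that does not lead to a child, namely a blue edge or a matching edge to the parent. So $O$ avoids these vertices, and hence all blue edges of the copy. At each vertex of $P$ this leaves at most two edges for $O$: those of $P$ and, at $p$ and $q$, the edge to the parent. Thus $O$ contains $P$. After reversing $D$ if necessary, the red edges of our copy are oriented as in $\vec R$.

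Now map $V(G)$ onto $V(M)$. Send the hubs of our copy to $v$ and $w$. Send its clique $Q_i$ to $i$, together with all children attached at $Q_i$ and their descendants. Send all other vertices to $1$. The edges of $G$ between different fibres are exactly the edges of $M$ in our copy, so $D$ induces an orientation of $M$ that extends $\vec R$. This orientation is $k$-arc-connected, and hence Eulerian because $M$ is $2k$-regular. The fibres of $v$ and $w$ are single vertices, and deleting them from $D$ leaves a $(k-2)$-connected digraph. So $M-\{v,w\}$ is $(k-2)$-arc-connected, contrary to Lemma~\ref{lem_M}(ii).
\end{proof}

Our second example concerns two further finite theorems. By Nash-Williams' simultaneous orientation theorem \cite{NW69}, a special case of Theorem~\ref{thm_KS}, a finite graph has a well-balanced orientation that is well-balanced on any one given subgraph. By Thomassen \cite{Th15}, a finite graph has a $2$-connected orientation if and only if it is $4$-edge-connected and all its vertex-deleted subgraphs are $2$-edge-connected.

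\begin{thm}\label{thm_sim}
There is a locally finite $4$-edge-connected graph $G$, all of whose vertex-deleted subgraphs are $2$-edge-connected, and a subgraph $H\subseteq G$, such that
\begin{itemize}
\item[(i)] no well-balanced orientation of $G$ is well-balanced on $H$, and
\item[(ii)] $G$ has no $2$-connected orientation.
\end{itemize}
\end{thm}

\begin{proof}
For every finite binary sequence $t$, take four \emph{ordinary} vertices $a_t,b_t,c_t,d_t$ and one further vertex $m_t$. The \emph{single edges} of $G$ are $d_\emptyset a_\emptyset$ and, for every $t$,
$$a_ta_{t0},\qquad d_{t0}b_t,\qquad b_tc_t,\qquad c_ta_{t1},\qquad d_{t1}d_t.\eqno(\ast)$$
We call the direction in which they are written \emph{forwards}. The \emph{double edges}, each a pair of parallel edges, are
$$a_tc_t,\qquad m_tb_t,\qquad m_td_t,\qquad m_tm_{t0},\qquad m_tm_{t1}.$$
They form $H$. Let $Y$ consist of all $a_t$ and $c_t$, and let $X$ be the set of all other vertices. Then $H$ is a doubled tree on $X$ together with a doubled matching on $Y$.

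Let $Z_t$ be the connected set of all vertices whose index has $t$ as an initial segment. Call a vertex set \emph{tight} if it is $Z_t$ for some $t\neq\emptyset$, or consists of one ordinary vertex. The boundary of a tight set consists of one double edge and two single edges. When directed forwards, one of these single edges enters the set and the other leaves it.

We first check the connectivity. If all $Z_t$ with $t$ of a fixed positive length are contracted, the remaining single edges form a cycle through all contracted and all remaining ordinary vertices. Taking this length large shows that a finite cut separating two ordinary vertices contains at least two single edges.

Now consider any finite cut of $G$. If it contains two double edges, then it has at least four edges. If it contains exactly one, then it separates two ordinary vertices, and again has at least four edges. If it contains none, then one side is a union of pairs $\{a_t,c_t\}$. Their number $r$ is finite, since each contributes the edge $b_tc_t$. Each pair is incident with four single edges, and at most $r-1$ single edges run between these pairs. So the cut has at least $4r-2(r-1)\geq4$ edges. Thus $G$ is $4$-edge-connected.

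Suppose that some $G-u$ has a cut with at most one edge. Then $u$ sends at least three edges to each side, so $u$ is not ordinary and meets no single edge. By the above, all ordinary vertices lie on one side. Each $m_t\neq u$ lies on the same side as $b_t$, so the other side is empty, a contradiction.

Finally, suppose that $D$ is an orientation contradicting (i) or (ii). Then one single edge enters each tight set and one leaves it. For (i), this holds because $D$ is $2$-arc-connected, while each double edge is a cut of $H$ and so has one edge in each direction. For (ii), it follows by deleting the outer endvertex of the double edge.

So the two single edges on the boundary of a tight set are both forwards or both backwards. Apply this to $\{a_t\}$, $Z_{t0}$, $\{b_t\}$, $\{c_t\}$ and $Z_{t1}$ in turn. It follows that the five edges in $(\ast)$ all agree with the single edge whose forward direction enters $a_t$. By induction on the length of $t$, the single edges are all forwards or all backwards. But $E(X,Y)$ consists of $d_\emptyset a_\emptyset$ and the edges $b_tc_t$, all of which run forwards from $X$ to $Y$. Hence $D$ is not strongly connected, a contradiction.
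\end{proof}

Let $f_\infty(k)$ be the least connectivity that forces a $k$-connected orientation in graphs of any cardinality. Theorems~\ref{thm_vertex} and~\ref{thm_2k} give
$$2k+1\leq f_\infty(k)\leq f(3k-2)+2\qquad\text{for all }k\geq3.$$
We do not determine $f_\infty(k)$ exactly, and we do not know whether $f_\infty(2)=4$. Since $f\leq f_\infty$, however, $f_\infty$ grows linearly if and only if $f$ does.

\end{document}
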